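\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{bm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheoremstyle{custom}{3pt}{3pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{custom}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IG}{\mathcal{G}}
\newcommand{\augIG}{\bm{\mathcal{G}}}
\newcommand{\PF}{\mathcal{P}}
\newcommand{\augP}{\bm{\mathcal{P}}}
\newcommand{\aug}[1]{\bm{#1}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
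\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}

\title{Decay and escape in periodically driven flows\\ without parabolic regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Froyland and Koltai showed that the slowest decay rate of a periodically driven diffusion is the real part of the first subdominant eigenvalue of its time-augmented generator, and that decay rates bound the rates of escape from coherent families of sets.
We give a short proof of these statements.
In place of the $L^1$ theory of non-autonomous parabolic equations we use one application of Jensen's inequality to Girsanov's formula.
The Fokker--Planck equation of the driven system plays no part in the argument.
As a result, the vector field need only be bounded and measurable, rather than differentiable, divergence-free and tangential to the boundary.
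\end{abstract}

\section{Introduction}

A stirred fluid can contain moving regions that exchange little mass with their surroundings, even in the presence of noise.
Such coherent families of sets can be located from the signs of functions that decay slowly under the transfer operator~\cite{FrSt13,FrJuKo13}.
Consider the stochastic differential equation (SDE)
\begin{equation}\label{eq:SDE}
dx_t=v(t,x_t)\,dt+\ep\,dw_t
\end{equation}
in a bounded domain $X\subset\R^d$, with normal reflection at the boundary.
If $v$ has period~$\tau$ in time, then adjoining the equation $d\theta_t=dt$ gives a time-homogeneous process on $\tau S^1\times X$, with a generator~$\augIG$.

The main result of Froyland and Koltai~\cite{FrKo17}, on which their numerical method rests, leads from the spectrum of~$\augIG$ to coherent families in two steps.
The slowest decay rate of a function of mean zero is $\re\lambda_2(\augIG)$, and it is attained by a time slice of the eigenfunction~\cite[Theorem~23]{FrKo17}.
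Moreover, trajectories escape from the sets on which an evolving function is non-negative no faster than the function decays~\cite[Theorem~19]{FrKo17}.
We prove both statements in full, as Theorems~\ref{thm:generator} and~\ref{thm:escape} respectively.

Most of the weight of the original proof lies in~\cite[Lemma~30]{FrKo17}.
There the Fokker--Planck equation is solved classically in~$L^1$ by the theory of Acquistapace and Terreni~\cite{AcTe87,Tan96}, and compactness of the transfer operator is deduced from an estimate of Amann~\cite{Ama83} and the Rellich--Kondrachov theorem.
The later extensions~\cite{FrKoSt20,ChEnKo24} also start from the Fokker--Planck equation, now in~$L^2$.
One could instead quote kernel bounds for non-autonomous parabolic equations~\cite{Dan00}, but this again requires a solution theory for the equation, and the identification of its solutions with the densities of~\eqref{eq:SDE}.

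\medskip

\emph{The theorem needs only that the transition density is square-integrable and eventually positive, and the driven process inherits both properties from reflected Brownian motion by a change of measure.}

\medskip

First, we prove these two properties (Lemma~\ref{lem:density}).
Without drift they follow from Nash's argument~\cite{Nash58}, which we reproduce.
The formula expressing a transition density through a conditional expectation of the Girsanov weight is known; for reflected diffusions see Qian and Xu~\cite{QiXu18}.
Koltai, Lie and Plonka~\cite{KoLiPl19} applied Girsanov's theorem to transfer operators, in order to differentiate them with respect to the drift.

Second, we obtain the escape rate bound by iterating a pointwise inequality for positive operators.
This replaces the decomposition of a signed path measure by last exit times in~\cite{FrJuKo13,FrKo17}.
The inequality is the Markov operator form of one used by Froyland and Stancevic~\cite{FrSt13} for cocycles of maps, and the passage to continuous time follows~\cite{FrKo17}.

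Third, we match the eigenfunctions of~$\augIG$ with those of the one-period transfer operator (Lemma~\ref{lem:floquet}).
This is the familiar Floquet correspondence for evolution semigroups~\cite{How74,ChLa99}.
In~\cite{FrKo17} it is derived from differentiability and uniqueness of solutions.
On the level of the semigroup it takes only Fubini's theorem.

The tools are thus classical; our contribution is to show that they suffice, so that the non-autonomous parabolic theory can be dropped altogether.
The proof of the two theorems occupies Appendices~\ref{app:density}--\ref{app:generator}.
Appendix~\ref{app:pde} is a supplement on which they do not depend: it recovers the classical form of the eigenvalue equation under the smoothness assumptions of~\cite{FrKo17}.

\section{The transfer operator of a reflected diffusion}

\begin{assumption}\label{ass:standing}
The set $X\subset\R^d$ is bounded, open and connected, with $C^4$ boundary, and $\ep>0$ is a constant.
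The vector field~$v$ is Borel measurable, and bounded on $I\times\overline X$ for each bounded time interval~$I$.
\end{assumption}

This assumption holds throughout, and covers the setting of~\cite[Assumption~12]{FrKo17}.\footnote{The statements and proofs in~\cite{FrKo17} are for constant~$\ep$, as are ours. A footnote there announces an extension to variable noise, which we do not treat.}
Let~$m$ be normalized Lebesgue measure on~$X$, and let $L^p=L^p(X,m)$, with complex scalars.
We use the following classical facts.

\begin{enumerate}
\item[(F1)] \emph{Reflected Brownian motion}~\cite{LiSz84,BaHs91}.
For $v=0$, equation~\eqref{eq:SDE} has a pathwise unique solution~$b_t$.
It propagates densities by the self-adjoint semigroup $H_t=\exp(t\ep^2\Delta/2)$, where~$\Delta$ is the Neumann Laplacian.

\item[(F2)] \emph{Girsanov's theorem}~\cite[Section~3.5]{KaSh91}.
Let $b_s=y$, and put
\[
M=\ep^{-1}\int_s^t v(r,b_r)\cdot dw_r,\qquad
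\langle M\rangle=\ep^{-2}\int_s^t|v(r,b_r)|^2dr,\qquad
Z=e^{M-\langle M\rangle/2}.
\]
Then $\ex_y\,e^{pM-p^2\langle M\rangle/2}=1$ for all real~$p$, and under the measure $Z\,d\prob_y$ the process~$b$ solves~\eqref{eq:SDE} on~$[s,t]$.
By the reverse change of measure and (F1), the solution of~\eqref{eq:SDE} is unique in law. It is a Markov process with continuous paths in~$\overline X$.

\item[(F3)] \emph{Nash's inequality.}
If $u\in H^1(X)$ has mean zero, then $\|u\|_2^{2+4/d}\le C\|\nabla u\|_2^2\|u\|_1^{4/d}$.
This is the inequality of~\cite{Nash58}, carried over to~$X$ by extension and Poincar\'e's inequality.

\item[(F4)] \emph{Compact operators.}
If~$T$ is a compact operator on a complex Banach space and its spectral radius $\rho=\lim_n\|T^n\|^{1/n}$ is positive, then~$T$ has an eigenvalue of modulus~$\rho$.
\end{enumerate}

Let $q_{s,t}(y,\cdot)$ be the density of~$x_t$ given $x_s=y$, chosen jointly measurable in all variables.
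The \emph{transfer operator} is
\[
\PF_{s,t}f=\int_X q_{s,t}(y,\cdot)f(y)\,dm(y)\quad(s<t),\qquad \PF_{s,s}f=f.
\]
It is positive and preserves integrals, so it is a contraction on~$L^1$.
The Markov property gives $\PF_{r,t}\PF_{s,r}=\PF_{s,t}$ for $s\le r\le t$.
The next lemma contains all the analysis that we need.

\begin{lemma}\label{lem:density}
Let $s<t$. The density $q_{s,t}(y,\cdot)$ exists for a.e.~$y$, and the following hold.
\begin{enumerate}[(a)]
\item $\PF_{s,t}$ is bounded from~$L^1$ to~$L^p$ for each $1<p<\infty$. The bound depends only on $X$, $\ep$, $p$, $t-s$ and $V:=\sup_{[s,t]\times\overline X}|v|$.
\item $\PF_{s,t}$ is compact on~$L^1$.
\item If $t-s$ is large enough, then $q_{s,t}>0$ a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:density}.
\end{proof}

\section{Escape rates from decay rates}

The following notions are those of~\cite[Definitions~13, 17 and~18]{FrKo17}. No periodicity is assumed in this section.

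\begin{definition}\label{def:rates}
A family $\{A_r\}_{r\ge s}$ of closed subsets of~$\overline X$ is \emph{sufficiently nice} if, at each time, $r\mapsto A_r$ is continuous from at least one side in the Hausdorff distance~$h$.
Its \emph{escape rate}, and the \emph{Lyapunov exponent} (or decay rate) of $f\in L^1$, are
\begin{align*}
E(\{A_r\})&=-\limsup_{t\to\infty}\frac{1}{t-s}\log\prob_{x_s\sim m}\big(x_r\in A_r\ \forall r\in[s,t]\big),\\
\Lambda_s(f)&=\limsup_{t\to\infty}\frac{1}{t-s}\log\|\PF_{s,t}f\|_1 .
\end{align*}
\end{definition}

\begin{theorem}\label{thm:escape}
Let~$f$ be real, with $\int f\,dm=0$ and $f\in L^p$ for all $p<\infty$.
Put $A_r^\pm=\{\pm\PF_{s,r}f\ge0\}$, with any choice of representatives.
If $\{A_r^\pm\}_{r\ge s}$ is sufficiently nice, then
\[
E(\{A_r^\pm\})\le-\Lambda_s(f).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:escape}.
\end{proof}

\begin{remark}
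For $f\in L^\infty$ this is~\cite[Theorem~19]{FrKo17}.
The proof applies to any Markov process with continuous paths that has transfer operators on~$L^1$, so it also gives the time-homogeneous version~\cite[Theorem~16]{FrKo17}.
Niceness is used only to pass from a dense set of times to all times.
It can be dropped if $(r,x)\mapsto\PF_{s,r}f(x)$ is continuous on $(s,\infty)\times\overline X$; the idea of replacing niceness by regularity is from~\cite{FrKoSt20}.
\end{remark}

\section{Decay rates from the augmented generator}

From now on~$v$ has period~$\tau$, so that $\PF_{s+\tau,t+\tau}=\PF_{s,t}$.
We regard a function~$\aug f$ on $\aug X=\tau S^1\times X$ as a $\tau$-periodic family of time slices $f_\theta=\aug f(\theta,\cdot)$.
The transfer operator semigroup of the augmented process and its generator are given by
\begin{equation}\label{eq:gen}
(\augP_t\aug f)_{\theta+t}=\PF_{\theta,\theta+t}f_\theta,\qquad
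\augIG\aug f=\lim_{t\downarrow0}\frac{\augP_t\aug f-\aug f}{t}.
\end{equation}
The domain of~$\augIG$ consists of all $\aug f\in L^1(\aug X)$ for which the limit exists in~$L^1(\aug X)$.
This is the \emph{augmented generator} of~\cite[Section~6]{FrKo17}.

\paragraph{Eigenfunctions and their time slices.}
An element of $L^1(\aug X)$ has slices only at almost every time. For an eigenfunction they can be fixed at every time.

\begin{lemma}\label{lem:floquet}
Let $\mu\in\C$ and $\aug f\in L^1(\aug X)$. Then $\augIG\aug f=\mu\aug f$ if and only if~$\aug f$ has a version with
\begin{equation}\label{eq:equivariant}
\PF_{r,t}f_r=e^{\mu(t-r)}f_t\qquad\text{for all }r\le t.
\end{equation}
The slices of this version are unique in~$L^1$.
For each~$s$, the map $\aug f\mapsto f_s$ is a linear bijection from $\ker(\augIG-\mu)$ onto $\ker(\PF_{s,s+\tau}-e^{\mu\tau})$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:floquet}.
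\end{proof}

We always use this version of an eigenfunction.

\begin{remark}\label{rem:Lp}
Since $f_\theta=e^{-\mu\tau}\PF_{\theta,\theta+\tau}f_\theta$, and $\|f_\theta\|_1$ is bounded by~\eqref{eq:equivariant}, Lemma~\ref{lem:density}(a) bounds the slices of an eigenfunction in each~$L^p$, $p<\infty$, uniformly in~$\theta$.
As also $\augP_t\aug f=e^{\mu t}\aug f$, taking the limit~\eqref{eq:gen} in $L^p(\aug X)$ leads to the same eigenvalues and eigenfunctions for all $1\le p<\infty$.
\end{remark}

\paragraph{The slowest decay.}
We can now state the main theorem.

\begin{theorem}\label{thm:generator}
The eigenvalues of~$\augIG$ with non-negative real part are~$0$ and its companions $2\pi ik/\tau$, $k\in\Z$, each with a one-dimensional eigenspace.
If there are other eigenvalues, then among them there is one of largest real part, the \emph{first subdominant eigenvalue}~$\lambda_2(\augIG)$, and for every~$s$
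\begin{equation}\label{eq:main}
\max_{f\in L^1,\ \int f\,dm=0}\Lambda_s(f)=\re\lambda_2(\augIG).
\end{equation}
The maximum is attained at $f=\aug f(s,\cdot)$, for any eigenfunction~$\aug f$ belonging to~$\lambda_2(\augIG)$.
If there are no other eigenvalues, the left-hand side of~\eqref{eq:main} is~$-\infty$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:generator}.
\end{proof}

This contains~\cite[Theorem~23]{FrKo17}, where the existence of~$\lambda_2(\augIG)$ is presupposed.
Together, the two theorems turn real and complex eigenfunctions alike into coherent families.

\begin{corollary}\label{cor:coherent}
Let $\augIG\aug f=\mu\aug f$ with $\re\mu<0$ and $\re f_s\ne0$.
If the sets $A_r^\pm=\{\pm\re(e^{\mu(r-s)}f_r)\ge0\}$, $r\ge s$, form a sufficiently nice family, then $E(\{A_r^\pm\})\le-\re\mu$.
\end{corollary}
\begin{proof}
Let $f=\re f_s$, so that $\PF_{s,r}f=\re(e^{\mu(r-s)}f_r)$.
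This function has mean zero because $e^{\mu\tau}\ne1$, and it lies in every~$L^p$, $p<\infty$, by Remark~\ref{rem:Lp}.
Along a sequence of integers $n\to\infty$ with $e^{in\tau\im\mu}\to1$ we have $e^{-n\tau\re\mu}\PF_{s,s+n\tau}f\to f\ne0$.
Hence $\Lambda_s(f)\ge\re\mu$, and Theorem~\ref{thm:escape} applies.
\end{proof}

\paragraph{The generator as a differential operator.}
In computations one uses the expression $-\partial_\theta+\IG_\theta$ for~$\augIG$, where~$\IG_\theta$ is the Fokker--Planck operator at time~$\theta$.
The next statement shows that, in the setting of~\cite{FrKo17}, Theorem~\ref{thm:generator} also holds if~$\augIG$ is read as this differential operator on its classical domain in~$L^2$.

\begin{proposition}\label{prop:pde}
Let $v\in C^1(\tau S^1\times\overline X,\R^d)$ be divergence-free and tangential to~$\partial X$, and let $\IG_\theta=\frac{\ep^2}{2}\Delta-v(\theta,\cdot)\cdot\nabla$ on $D(\Delta)\subset L^2$.
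Then $\augIG\aug f=\mu\aug f$ if and only if~$\aug f$ has a version in $C^1(\tau S^1,L^2)$ with
\begin{equation}\label{eq:pde}
f_\theta\in D(\Delta)\quad\text{and}\quad-\partial_\theta f_\theta+\IG_\theta f_\theta=\mu f_\theta\qquad\text{for all }\theta.
\end{equation}
This version is the one from Lemma~\ref{lem:floquet}.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:pde}.
\end{proof}

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:density}}\label{app:density}

\emph{Without drift.}
Let $\Pi g=\int g\,dm$, viewed as a constant function, and let $g\in L^2$ with $\|g\|_1\le1$.
Then $u_t=(H_t-\Pi)g$ has mean zero and $\|u_t\|_1\le2$.
By (F3), $N(t)=\|u_t\|_2^2$ satisfies
\[
N'=-\ep^2\|\nabla u_t\|_2^2\le-cN^{1+2/d},\qquad\text{so}\qquad N(t)\le Ct^{-d/2}.
\]
Thus $H_t-\Pi$ has norm at most $Ct^{-d/4}$ from~$L^1$ to~$L^2$ and, being self-adjoint, from~$L^2$ to~$L^\infty$.
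Since $H_t-\Pi=(H_{t/2}-\Pi)^2$, its norm from~$L^1$ to~$L^\infty$ is at most $Ct^{-d/2}$.
In other words, reflected Brownian motion has a transition density~$k_t$ with
\begin{equation}\label{eq:heat}
\|k_t-1\|_{L^\infty(X\times X)}\le Ct^{-d/2}.
\end{equation}

\emph{With drift.}
By (F2), the probability that $x_t\in A$, given $x_s=y$, is $\ex_y[Z\one_A(b_t)]$.
Conditioning on~$b_t$ shows that, for a.e.~$y$, the density exists and equals
\begin{equation}\label{eq:density}
q_{s,t}(y,z)=k_{t-s}(y,z)\,\ex_y[Z\mid b_t=z].
\end{equation}
As $Z>0$, claim (c) follows from~\eqref{eq:heat} and~\eqref{eq:density}.
By Jensen's inequality,
\begin{equation}\label{eq:Lp}
\int_X q_{s,t}(y,z)^p\,dm(z)\le\|k_{t-s}\|_\infty^{p-1}\,\ex_yZ^p
\le\|k_{t-s}\|_\infty^{p-1}\exp\Big(\frac{p(p-1)V^2(t-s)}{2\ep^2}\Big),
\end{equation}
where the last step uses $Z^p=e^{pM-p^2\langle M\rangle/2}\,e^{p(p-1)\langle M\rangle/2}$ and (F2).
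Minkowski's integral inequality now gives (a).

For $p=2$, the bound~\eqref{eq:Lp} also shows that every transfer operator over a time interval of positive length is Hilbert--Schmidt on~$L^2$.
For $s<r<t$ we may factor $\PF_{s,t}$ as
\[
L^1\xrightarrow{\ \PF_{s,r}\ }L^2\xrightarrow{\ \PF_{r,t}\ }L^2\hookrightarrow L^1 .
\]
The middle map is compact and the others are bounded, which proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:escape}}\label{app:escape}

Replacing~$f$ by~$-f$ if necessary, we consider $A_r=A_r^+$.
Write $u_r=\PF_{s,r}f$ and $u_r^+=\max\{u_r,0\}$.
For $s\le r\le r'$, positivity gives
\begin{equation}\label{eq:onestep}
u_{r'}^+=\one_{A_{r'}}\PF_{r,r'}u_r\le\one_{A_{r'}}\PF_{r,r'}u_r^+ .
\end{equation}
Fix $t>s$, let $s=r_0<\dots<r_{2^n}=t$ be equally spaced, and let~$\mathcal E_n$ be the event that $x_{r_i}\in A_{r_i}$ for all~$i$.
We iterate~\eqref{eq:onestep} along these times and integrate.
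Since~$u_t$ has mean zero, the Markov property and H\"older's inequality give, for $1<p<\infty$,
\begin{equation}\label{eq:survival}
\begin{aligned}
\tfrac12\|u_t\|_1=\int u_t^+\,dm
&\le\int\one_{A_t}\PF_{r_{2^n-1},t}\cdots\one_{A_{r_1}}\PF_{s,r_1}\one_{A_s}f^+\,dm\\
&=\ex_{x_s\sim m}\big[f^+(x_s)\one_{\mathcal E_n}\big]
\le\|f\|_p\,\prob_{x_s\sim m}(\mathcal E_n)^{1-1/p}.
\end{aligned}
\end{equation}

The events~$\mathcal E_n$ decrease to $\mathcal E=\{x_r\in A_r\ \forall r\in[s,t]\}$.
Indeed, take a path in $\bigcap_n\mathcal E_n$ and $r\in(s,t)$, and let grid points~$r'$ tend to~$r$ from a side on which the family is continuous.
Then $\dist(x_r,A_r)\le|x_r-x_{r'}|+h(A_{r'},A_r)\to0$, and~$A_r$ is closed.

So~\eqref{eq:survival} holds with~$\mathcal E$ in the final bound.
Taking exponential rates yields $\Lambda_s(f)\le-(1-1/p)E(\{A_r\})$, and we let $p\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:floquet}}\label{app:floquet}

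Two families that satisfy~\eqref{eq:equivariant} and agree at one time agree at all later times.
Hence, if they agree at almost all times of an open half-line, they agree on all of it.
This gives the uniqueness of the slices.

If~\eqref{eq:equivariant} holds, then $\augP_t\aug f=e^{\mu t}\aug f$, and so $\augIG\aug f=\mu\aug f$.
Conversely, let $\augIG\aug f=\mu\aug f$. Telescoping gives
\[
\|e^{-\mu t}\augP_t\aug f-\aug f\|_1\le e^{|\mu|t}\,n\,\|e^{-\mu t/n}\augP_{t/n}\aug f-\aug f\|_1\longrightarrow0\qquad(n\to\infty).
\]
Thus for each $t\ge0$ we have $\PF_{\theta,\theta+t}f_\theta=e^{\mu t}f_{\theta+t}$ for a.e.~$\theta$.
By Fubini's theorem we can fix a~$\theta$ for which this holds for a.e.~$t\ge0$.
The family $g_t=e^{-\mu(t-\theta)}\PF_{\theta,t}f_\theta$ satisfies~\eqref{eq:equivariant} on $(\theta,\infty)$, and so does its shift~$g_{t+\tau}$.
Both equal~$f_t$ for a.e.~$t>\theta$, so they coincide.
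The periodic extension of~$g$ is the required version.

Finally, \eqref{eq:equivariant} shows that $\PF_{s,s+\tau}f_s=e^{\mu\tau}f_s$ and that~$f_s$ determines~$\aug f$.
If $\PF_{s,s+\tau}u=e^{\mu\tau}u$, then $f_t:=e^{-\mu(t-s)}\PF_{s,t}u$, $t\ge s$, is $\tau$-periodic, and its periodic extension satisfies~\eqref{eq:equivariant} with $f_s=u$.\qed

\subsection{Proof of Theorem~\ref{thm:generator}}\label{app:generator}

The operator $T=\PF_{s,s+\tau}$ is compact by Lemma~\ref{lem:density}(b).
It leaves invariant the closed hyperplane~$L^1_0$ of functions of mean zero.
Let~$\rho$ be its spectral radius on~$L^1_0$.

We claim that $\rho<1$.
If $\rho>0$, then (F4) provides an eigenfunction $u\in L^1_0$ whose eigenvalue has modulus~$\rho$.
For large~$n$ the kernel of $T^n=\PF_{s,s+n\tau}$ is positive a.e., by Lemma~\ref{lem:density}(c).
Having mean zero, $u$ is not a constant multiple of~$|u|$, so the triangle inequality $|T^nu|\le T^n|u|$ is strict a.e.
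Integrating it gives $\rho^n<1$.

Now $T-1$ maps~$L^1$ into the hyperplane~$L^1_0$ and is invertible on it.
Hence $\ker(T-1)$ is one-dimensional, and the eigenfunctions for all other eigenvalues lie in~$L^1_0$.
By Lemma~\ref{lem:floquet}, the eigenvalues of~$\augIG$ are therefore the numbers $2\pi ik/\tau$, with one-dimensional eigenspaces, and those~$\mu$ for which~$e^{\mu\tau}$ is an eigenvalue of~$T$ on~$L^1_0$.
By (F4), the latter exist exactly when $\rho>0$, and then their largest real part is attained and equals
\[
\re\lambda_2(\augIG)=\tau^{-1}\log\rho<0 .
\]

For $f\in L^1_0$ and $n=\lfloor(t-s)/\tau\rfloor$, contractivity gives $\|\PF_{s,t}f\|_1\le\|T^nf\|_1$.
Thus $\Lambda_s(f)\le\tau^{-1}\log\rho$, which also settles the case $\rho=0$.
If~$\aug f$ is an eigenfunction for~$\lambda_2(\augIG)$, then $0\ne f_s\in L^1_0$ and $\|T^nf_s\|_1=\rho^n\|f_s\|_1$, so~$f_s$ attains this bound.\qed

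\subsection{Proof of Proposition~\ref{prop:pde}}\label{app:pde}

Let $\varphi_0=1,\varphi_1,\dots$ be a real orthonormal basis of~$L^2$ consisting of Neumann eigenfunctions, $-\Delta\varphi_j=\kappa_j\varphi_j$.
They lie in $C^2(\overline X)$ since~$\partial X$ is~$C^4$, and the fields $\nabla\varphi_j/\sqrt{\kappa_j}$, $j\ge1$, are orthonormal.
By It\^o's formula, $u_t=\PF_{s,t}u_s$ satisfies
\begin{equation}\label{eq:ito}
\frac{d}{dt}\langle u_t,\varphi_j\rangle=-\frac{\ep^2}{2}\kappa_j\langle u_t,\varphi_j\rangle+\langle v(t,\cdot)u_t,\nabla\varphi_j\rangle .
\end{equation}
For a square-integrable field~$F$, write $\dvg F$ for the functional $\varphi\mapsto-\langle F,\nabla\varphi\rangle$.
The assumptions on~$v$ give $\dvg(vu)=v\cdot\nabla u$ for $u\in H^1(X)$.
Differentiating in~$\theta$ gives the same identity for~$\partial_\theta v$.

\emph{Suppose that~\eqref{eq:pde} holds.}
Then $u_t=e^{\mu(t-s)}f_t-\PF_{s,t}f_s$ solves~\eqref{eq:ito} with $u_s=0$.
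It is locally bounded in~$L^2$: integrating $|\ex_y[Zg(b_t)]|^2\le\ex_yZ^2\cdot H_{t-s}|g|^2(y)$ over~$y$ bounds the adjoint of~$\PF_{s,t}$ on~$L^2$, locally uniformly in~$t$.
We have $\langle u_t,\varphi_0\rangle=0$, and for $j\ge1$, completing the square in~\eqref{eq:ito} gives
\[
\frac{d}{dt}|\langle u_t,\varphi_j\rangle|^2\le\frac{|\langle v(t,\cdot)u_t,\nabla\varphi_j\rangle|^2}{\ep^2\kappa_j}.
\]
We integrate, sum over~$j$ and apply Bessel's inequality to get $\|u_t\|_2^2\le\ep^{-2}\|v\|_\infty^2\int_s^t\|u_r\|_2^2\,dr$.
By Gronwall's lemma $u=0$, which is~\eqref{eq:equivariant}.

\emph{Suppose that $\augIG\aug f=\mu\aug f$.}
We read equations coefficientwise in the basis $e^{2\pi ik\theta/\tau}\varphi_j$ of~$L^2(\aug X)$.
There, $L=\partial_\theta+1-\frac{\ep^2}{2}\Delta$ is diagonal, with entries of modulus at least $c(1+|k|+\kappa_j)$.
We claim that
\begin{equation}\label{eq:bootstrap}
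\aug g,\aug a\in L^2(\aug X),\quad L\aug g=\aug a-\dvg(v\aug g)
\quad\Longrightarrow\quad
\nabla\aug g,\ \partial_\theta\aug g,\ \Delta\aug g\in L^2(\aug X).
\end{equation}
By Bessel's inequality, the coefficients of $L\aug g$ are square-summable after division by $\sqrt{1+\kappa_j}$, so $\nabla\aug g\in L^2(\aug X)$.
Then $L\aug g=\aug a-v\cdot\nabla\aug g\in L^2(\aug X)$, and the claim follows.

By Remark~\ref{rem:Lp}, \eqref{eq:equivariant} and~\eqref{eq:ito}, we may apply~\eqref{eq:bootstrap} with $\aug g=\aug f$ and $\aug a=(1-\mu)\aug f$.
After differentiating this equation in~$\theta$, we may apply it again with $\aug g=\partial_\theta\aug f$ and $\aug a=(1-\mu)\partial_\theta\aug f-\partial_\theta v\cdot\nabla\aug f$.
Hence
\[
\aug f\in H^2(\tau S^1,L^2)\cap H^1(\tau S^1,D(\Delta))\subset C^1(\tau S^1,L^2)\cap C(\tau S^1,D(\Delta)),
\]
and~\eqref{eq:pde} holds for every~$\theta$ by continuity.\qed

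\end{document}
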